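# Hyperchaos & chimera states: Attractors in rings of identical Thomas–Rössler systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rings of identical, linearly coupled Thomas–Rössler (TR) systems have attracting chimera states. This holds for every ring size and every coupling range, from local to global, for all sufficiently small dissipation and sufficiently weak coupling. The coherent arc can be prescribed. Once the coupling range exceeds an absolute constant, every solution in an open set is hyperchaotic, with a number of positive Lyapunov exponents proportional to the length of the incoherent arc. That arc can in fact reproduce any polynomial dynamics to any accuracy. The mechanism is that the itinerary of a closed labyrinth walk determines how two systems following it interact.

## 1 Introduction

René Thomas asked how little feedback a dynamical system needs in order to behave in a complicated way. With O. E. Rössler and co-workers he showed numerically that a single circuit can produce chaos, hyperchaos and, without dissipation, the unbounded "chaotic walks" of labyrinth chaos [1, 2].

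Basios and Antonopoulos [3] coupled 40 such TR systems linearly on a ring. Their simulations showed several positive Lyapunov exponents, together with coherent and incoherent groups resembling chimera states [4]. The ring consisted of two populations with different dissipation, and the authors described their results as preliminary. Later studies of TR networks [5], including identical systems with nonlinear coupling [6], are also numerical. We know of no proof that a TR network has a chimera state.

The closest rigorous results concern networks whose interaction can be designed. Ashwin and Burylko [7] defined weak chimeras through partial frequency synchronisation. Bick and Ashwin [8] constructed weak chimeras by choosing the coupling function. These are chaotic in the limit of uncoupled populations, and the persistence of their positive exponents was supported numerically. Designed coupling functions also produce cluster states [9], and designed coupling matrices produce chaos [10] or arbitrary robust dynamics [11].

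In the TR ring only the two numbers $b$ and $d$ are free. We show that it nevertheless has attracting chimera states with identical nodes, and that these are hyperchaotic for every initial condition in an open set (Theorem 1). The incoherent part can be made to follow prescribed dynamics (Theorem 2). The freedom needed for this lies in the initial condition, because a weakly damped TR system has many stable cycles.

We use several known ideas: the matching of orbits along heteroclinic chains [12], elliptic orbits near conservative Bykov cycles [13], the conversion of elliptic orbits into sinks by weak damping [14], phase reduction [15], and the realisation of vector fields on slow manifolds [11]. The new step is to write a whole interaction network into the itinerary of one cycle.

In Section 2 we construct the cycles. In Section 3 we couple first two and then $N$ systems, and prove the theorems. In Section 4 we discuss what remains open.

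## 2 Labyrinth walks & elliptic cycles

The TR system is
$$\dot x=-bx+\sin y,\qquad \dot y=-by+\sin z,\qquad \dot z=-bz+\sin x .\tag{1}$$
Translating $y$ by $2\pi\ell$ turns it into $\dot v=F_\epsilon(v)-bv$, where
$$F_\epsilon=(\sin y,\ \sin z-\epsilon,\ \sin x),\qquad \epsilon=2\pi b\ell .\tag{2}$$
For small $b$, therefore, $\epsilon$ is almost a free parameter, and we study the volume-preserving family $F_\epsilon$.

Put $\omega=e^{2\pi i/3}$. The equilibria near $\pi\mathbb Z^3$ are saddle-foci with eigenvalues $\pm\kappa\{1,\omega,\bar\omega\}$, where $\kappa=(1-\epsilon^2)^{1/6}$.

### 2.1 A transverse connection

**Lemma 1.** *$F_0$ has an orbit $k$ from $(0,0,\pi)$ to $0$ along which the two-dimensional unstable and stable manifolds meet transversally.*

*Proof.* The map $(x,y,z)\mapsto(x,-y,\pi-z)$ reverses time and exchanges the two equilibria. It suffices to find a point $(-a,0,\pi/2)$ on the stable manifold of $0$ at which the normal $\psi$ has positive components. The unstable manifold then has the non-parallel normal $(\psi_x,-\psi_y,-\psi_z)$. The decimal bounds below can all be checked by hand.

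*Step 1: a barrier.* With $p=-x$ the equations are $\dot p=-\sin y$, $\dot y=\sin z$, $\dot z=-\sin p$.

A *stage* starts at $(p,y,z)=(a,0,c)$ and ends when $z=0$, at a point $(p_e,y_e,0)$. The symmetry $(x,y,z)\mapsto-(y,z,x)$ turns this point into the start of a new stage, with $(a,c)=(y_e,p_e)$. The first stage has $c=\pi/2$ and $\pi/2\le a\le2\pi/3$. Define
$$\Phi(p,y)=\int_0^y\frac{2\tan\frac p2\tan\frac\eta2}{1+\tan\frac p2\tan\frac\eta2}\,d\eta,\qquad H=y+z-p-\Phi .$$
Let $\mathcal D$ be the region $0\le p\le2\pi/3$, $0\le y\le\pi/2$, $|z|\le\pi/2$, $p+y\le\pi$. There $0\le\Phi_y\le1$ and $\Phi\le y\tan\frac p2\tan\frac y2$, and $\Phi_p>0$ if $y>0$. The identity $\sin y-\sin p=(\Phi_y-1)\sin(p-y)$ gives
$$\dot H=(1-\Phi_y)\big(\sin z-\sin(p-y)\big)+\Phi_p\sin y\ \ge\ \min(H,0)+\Phi_p\sin y .\tag{3}$$
So once $H\ge0$, it is positive afterwards, as long as the orbit stays in $\mathcal D$ with $y>0$.

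Call a stage *good* if $H<0$ throughout, endpoints included. While $H<0$ we have $z<p$, so $y+z$ decreases whenever $p\le\pi/2$. Hence a stage with $a,c\le\pi/2$ stays in $\mathcal D$ while $H<0$. If it is good, then $y_e<c<a$ and $0<p_e<a$.

In the first stage put $u=\pi/2-z$, $w=\sin u$ and $C=\cos p$. Then
$$dC/du=\sin y,\qquad dy/dw=1/\sin p .$$
Thus $y\ge w$, and $y\le2w/\sqrt3$ while $p\ge\pi/3$. If $p$ reaches $\pi/3$ with $H<0$, the bound on $\Phi$ gives $y+z<1.5$ there. So $y<1.5$ while $H<0$. Also $1-\cos y\le a-p$, whence $p+y<\pi$, and the orbit stays in $\mathcal D$.

Taylor's formula and $\cos(\sin v)\ge\cos v$ give, for $0\le\lambda\le2/\sqrt3$,
$$\lambda-\tfrac{\lambda^3}9\le\int_0^{\pi/2}\sin(\lambda\sin u)\,du\le\lambda-\tfrac{\lambda^3}9+\tfrac{\lambda^5}{225},\qquad W(u):=\int_u^{\pi/2}\cos(\sin v)\,dv\le1.203-w .\tag{4}$$
In particular, a good first stage ends with
$$\cos p_e\ge-\tfrac12+\tfrac89=\tfrac7{18}.\tag{5}$$

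*Step 2: the orbit with $a=2\pi/3$.* While $|C|\le\frac12$, (4) with $\lambda=2/\sqrt3$ gives $C<-\frac12+0.993$. So $|C|\le\frac12$ throughout the first stage. Put $e=y-w$, so that $de=(1-\sin p)\,dy$.

While $p\ge\pi/2$, we have $-dp/dy=\sin y/\sqrt{1-w^2}\ge y$, because $w\ge\sqrt3y/2$. Hence
$$de\le\tfrac12\big(\tfrac\pi6-\tfrac{y^2}2\big)^2dy,\qquad y\le\sqrt{\pi/3}.$$
The right side has integral at most $0.0749$ and first moment at least $0.0239$. Since $W\le1.203-0.866y$, this part of the stage contributes at most $0.0695$ to $\int W\,de$.

When $C=0$ we have $\frac12\le\frac2{\sqrt3}(1-\cos u)$, so $w>0.82$. Afterwards $\sin y>0.73$, and therefore $0\le C\le\frac12-0.73z$. Using $(1-C^2)^{-1/2}\le1+0.62C^2$, the remaining increase of $e$ is at most
$$0.62\int_0^\infty(\tfrac12-0.73z)_+^2\,z\,dz<0.0061 .$$
It contributes at most $0.0024$ to $\int W\,de$.

Thus $y_e\le1.081$. From $\sin y\le\sin w+e\cos w$ and an integration by parts,
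$$\cos p_e\le-\tfrac12+0.8934+\int W\,de\le0.4653<0.47<\cos1.081 .$$
So $p_e>y_e$. By (3) the first stage is good, and the second starts with $H>0$.

*Step 3: shooting.* Suppose that every $a\in[\pi/2,2\pi/3]$ has a first bad stage $n(a)$. We have $n(\pi/2)=1$ and $n(2\pi/3)=2$. We show that the parity of $n(a)$ is locally constant, which is a contradiction.

If $H\ge0$ before the end of stage $n$, then $H>0$ shortly afterwards, and nearby orbits have the same $n$.

Otherwise $H$ first vanishes at the end of stage $n$. During stage $n+1$ the old function $H$ is then positive, by (3), and hence so is the old $y+z-p$. This expression changes sign at each change of coordinates. So stage $n+1$ is good, and stage $n+2$ starts with $H>0$. Nearby orbits have first bad stage $n$ or $n+2$.

Hence all stages are good for some $a$. Their initial data satisfy $c_{n+1}<a_{n+1}<c_n<a_n$ for $n\ge2$, so they have a common limit. If this limit were positive, the limiting stage would start with $H=0$ and continue with $H>0$, and nearby stages would be bad. So the orbit tends to $0$.

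*Step 4: transversality.* Let a prime denote differentiation in backward time. The normal satisfies
$$\psi_x'=\psi_z\cos x,\quad\psi_y'=\psi_x\cos y,\quad\psi_z'=\psi_y\cos z,\qquad \psi_x\sin y+\psi_y\sin z=\psi_z\sin p .$$
Its direction tends to $(1,1,1)$ as $t\to\infty$.

If the three cosines lie in $[\mu,1]$ with $\mu>0$, the cone $\{\psi_i\ge\mu\psi_j\ge0\ \text{for all }i,j\}$ is backward invariant. Indeed, on the face $\psi_i=\mu\psi_j$ the component $\psi_i$ is smallest and $\psi_j$ is largest. One of the indices $i,j$ is the cyclic predecessor of the other, so $(\psi_i-\mu\psi_j)'\ge\mu(\psi_{i-1}-\psi_{j-1})\ge0$.

Let stages 1 and 2 end at $(p_1,y_1)$ and $(p_2,y_2)$. By (5) and goodness,
$$p_2<y_2<p_1<1.18,\qquad p_2>y_2\big(1-\tan^2\tfrac{p_1}2\big)\ge0.56\,y_2 .$$
If $y_2>1$, then $p\ge\max(z,0.56)$ in stage 2, and
$$y_2=\int_0^{p_1}\frac{\sin z}{\sin p}\,dz\le1.18-0.56+\tan0.28<1 .$$
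This is a contradiction, so $y_2\le1$.

At any time in stage 2, all later coordinates are bounded in modulus by $\max(p,y_2)$. Put $\mu=\cos y_2$. The cone gives $\psi_y\ge\mu\psi_x$ where $p\le y_2$. Earlier in the stage it gives $\psi_x\ge\psi_z\cos p$, so that $(\psi_y-\mu\psi_x)'\ge0$. Thus $\psi_y\ge\mu\psi_x$ throughout stage 2.

The ratio $q=\psi_x/\psi_z$ equals $\sin p_2/\sin y_2<1$ at the end of that stage, and $q'\le(1-\mu q^2)\cos z$. Hence $q\le(\cos1)^{-1/2}$. Return to the coordinates of stage 1 and put $\rho=\psi_x/\sin p$. At the end of stage 1, the bound on $q$ and (5) give $0<\psi_y\le1.26\rho$.

During stage 1,
$$d\psi_y/du=-\rho\cos y,\qquad d\rho/dw=-\psi_y\,C(1-C^2)^{-3/2}.$$
Go backwards while $\rho>0$. Then $\rho$ increases while $C>0$, up to a maximum $\rho_*$, and
$$0<\psi_y\le\rho_*(1.26+W)\le\rho_*(2.463-w).$$
Since $dC/dw\ge w$, we have $-C\le\beta/2$, where $\beta=1-w^2$. Also $(1-C^2)^{-3/2}\le1+2.16C^2$ for $|C|\le\frac12$. The total decrease of $\rho$ is therefore at most
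$$\rho_*\int_0^1\big(\tfrac12\beta+0.27\beta^3\big)(2.463-w)\,dw<0.97\rho_* .$$
So $\psi_x,\psi_y>0$ at the initial point, and $\psi\cdot F_0=0$ gives $\psi_z>0$. ∎

### 2.2 The diagonals

The diagonal $x=y=z=s(t)=2\arctan e^t$ joins $0$ to $(\pi,\pi,\pi)$. Along it, the variational equation for $\zeta=x+\bar\omega y+\omega z$ is $\dot\zeta=-\omega\tanh t\,\zeta$. Put
$$J(\lambda)=\int_{\mathbb R}\operatorname{sech}^\lambda t\,dt=\mathrm B(\tfrac\lambda2,\tfrac12),\qquad I=J(-\omega)\ne0 .$$
From now on $\psi$ denotes the adjoint solution along the diagonal given by
$$\psi(t)\cdot v=-\operatorname{Im}\big((\cosh t)^\omega\zeta(v)/I\big).$$
It is even and decays like $e^{-|t|/2}$. Moreover
$$\int\psi_x\,dt=0,\qquad\int\psi_y\,dt=\sqrt3/2 .\tag{6}$$
Define
$$G(\phi)=\int_{\mathbb R}\psi_x(t)\,s(t+\phi)\,dt .$$

**Lemma 2.** *$G$ is odd and $G'(0)>0$. It and its derivatives are $O(e^{-|\phi|/2})$. There is $C_0$ such that, for each small $\alpha>0$, some $\tau>0$ satisfies $|G'(\tau)|=\alpha$ and $e^{-\tau/2}\le C_0\alpha$.*

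*Proof.* Oddness and decay follow from (6) and $G'=\psi_x*\operatorname{sech}$.

We have $\int e^{-\omega t}\operatorname{sech}t\,dt=\pi/\cos(\pi\omega/2)\ne0$. Dominated convergence then gives $G'(\phi)=\operatorname{Re}(c_1e^{\omega\phi})+o(e^{-\phi/2})$ as $\phi\to+\infty$, with $c_1\ne0$. Choose a peak of this oscillation whose height exceeds $\alpha$ by a bounded factor, and take $\tau$ beyond it.

Finally, $G'(0)=-\operatorname{Im}\big(J(\lambda+1)/J(\lambda)\big)$ with $\lambda=e^{-i\pi/3}$. The recurrence $J(\lambda+2)=\lambda J(\lambda)/(\lambda+1)$ and Stirling's formula give
$$\frac{J(\lambda+1)}{J(\lambda)}=\prod_{n\ge0}\frac{(\lambda+2n)(\lambda+2n+2)}{(\lambda+2n+1)^2}.$$
The angles $\theta_n=-\arg(\lambda+n)$ decrease to zero, and $\theta_0=\pi/3=2\theta_1$. So the product has argument $-2(\theta_2-\theta_3+\theta_4-\cdots)\in(-\pi,0)$. ∎

### 2.3 Closed walks

Choose signs $\sigma_j$ with $\sigma_0=1$. Put $D_j=\sigma_j(1,1,1)$ for even $j$ and $D_j=\sigma_j(1,-1,-1)$ for odd $j$. Start from $A_0=0$ and $k_0=k$, and set
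$$B_j=A_j+\pi D_j,\qquad k_{j+1}(t)=k_j(-t)+\pi D_j,\qquad A_{j+1}=k_{j+1}(+\infty).$$
Translation by $\pi D_j$ reverses time, so $k_{j+1}$ is a transverse connection from $B_j$ to $A_{j+1}$. These two points have the same $x$-coordinate.

Since $k_{j+2}=k_j+\pi(D_j+D_{j+1})$, we have $A_{j+2}\equiv A_j$ mod $2\pi$. One checks for $j=0,1$ that $v\mapsto A_j+\operatorname{diag}(D_j)v$ is a symmetry of $F_0$. It carries the diagonal to a connection from $A_j$ to $B_j$, and we use it to define $\zeta$ near this connection. Let $\Pi_j$ be the normal plane through its midpoint.

The chain closes after an even number $M$ of steps if the signs with even index and those with odd index each sum to zero. Fix such a closed chain.

We use Hartman's theorem in the form of [16, Theorems 1.5 and 6.2]. Near a saddle-focus in three dimensions, a smooth flow is $C^1$ conjugate to its linear part, and the conjugacy depends continuously on parameters in the $C^1$ topology.

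**Lemma 3.** *For small $\epsilon$, orbit segments of $F_\epsilon$ from $\Pi_j$ to $\Pi_{j+1}$ near the chain are parametrised by two large numbers $t_j^+,t_{j+1}^-$. Their duration is $(t_j^++t_{j+1}^-)/\kappa+o(1)$. Their initial point $\xi_j^+$ and final point $\xi_{j+1}^-$ are local diffeomorphisms of the parameters, and*
$$\xi_j^\pm=\zeta_j^\pm(\epsilon)+\alpha_je^{\omega t_j^\pm}(1+o(1)),\qquad \zeta_j^--\zeta_j^+=\epsilon\,\alpha_j\mu_j+O(\epsilon^2).\tag{7}$$
*Here $\alpha_j\ne0$, and $\mu_j\ne0$ depends only on the parity of $j$. Also $\omega\alpha_0\mu_0=-I$. The errors $o(1)$ tend to zero, with their first derivatives in $t^\pm$, as $t^\pm\to\infty$ and $\epsilon\to0$.*

*Proof.* Take linearising coordinates $(r,\eta)\in\mathbb R\times\mathbb C$, with $\dot r=\pm\kappa r$ and $\dot\eta=\pm\kappa\omega\eta$, at $A_j$ (upper sign) and $B_j$ (lower sign). Extend them by the flow along the adjacent connections.

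Let $\zeta_j^-$ and $\zeta_j^+$ be the points where the one-dimensional manifolds of $A_j$ and $B_j$ meet $\Pi_j$. Normalise $r=1$ at these points, and $d\eta=d\zeta$ at the equilibria when $\epsilon=0$. The variational equation then gives $d\eta=2^\omega d\zeta$ at the midpoint of the diagonal.

On a section through $k_{j+1}(0)$, the functions $r$ belonging to $B_j$ and $A_{j+1}$ form a coordinate system, by transversality. Set them equal to $e^{-t_j^+}$ and $e^{-t_{j+1}^-}$. Flow backwards and forwards to $\{r=1\}$, which multiplies $\eta$ by $e^{\omega t^\pm}$, and then on to $\Pi_j$ and $\Pi_{j+1}$. This gives the first formula, with
$$\alpha_j=2^{-\omega}\lim_{t\to\infty}e^{-\omega t}\zeta(k_j(t)).$$
The constant is the same on both sides of $\Pi_j$, because $k_{j+1}$ is the reversed translate of $k_j$.

Variation of constants along the diagonal gives $\zeta_j^--\zeta_j^+=-\epsilon D_{j,2}\,\bar\omega I+O(\epsilon^2)$, where $D_{j,2}$ is the second component of $D_j$. Changing $\sigma_j$ changes the signs of both $D_{j,2}$ and $\alpha_j$, so it leaves $\mu_j$ unchanged. ∎

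Take $L\in(4\pi/\sqrt3)\mathbb N$, so that $e^{\omega L}=e^{-L/2}$. Put $t_j^\pm=L+u_j^\pm$ and $\epsilon=\nu e^{-L/2}$. Periodic orbits are the zeros of
$$\Xi_j=e^{L/2}(\xi_j^+-\xi_j^-)/\alpha_j .$$
As $L\to\infty$ these equations converge locally uniformly, with their $u$-derivatives, to the decoupled equations
$$e^{\omega u_j^+}-e^{\omega u_j^-}=\nu\mu_j .\tag{8}$$
Write $w_j=u_j^++u_j^-$ and $\delta_j=u_j^+-u_j^-$. The Jacobian of the $j$th equation is $\Delta_j=e^{-w_j/2}\sin(\sqrt3\,\delta_j/2)$.

At $j=0$ we use a degenerate solution. Take $\delta_0=2\pi/\sqrt3$, for which $e^{\omega\delta_0}=-e^{-\pi/\sqrt3}$, and choose $u_0^-$ with $-e^{\omega u_0^-}/\mu_0>0$. This solves (8) for some $\nu=\nu_*>0$, which we fix. For the other indices we have a choice.

**Lemma 4.** *For $\nu=\nu_*$, each equation (8) has solutions indexed by all large $n$, with $\Delta_{(n)}$ nonzero and alternating in sign. For any large $n_1$, finite sums of the numbers $w_{(n)}-w_{(n_1)}$ are dense in $\mathbb R$.*

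*Proof.* Write (8) as $e^{\omega w/2}\,\omega\delta\,\Sigma(\delta)=\nu_*\mu_j$, where $\Sigma=\sinh(\omega\delta/2)/(\omega\delta/2)$.

The modulus gives $w=4\log|\delta\Sigma/(\nu_*\mu_j)|$. The argument gives $\frac{\sqrt3}4w+\arg\Sigma=\text{const}-n\pi$, with $\operatorname{sign}\delta=(-1)^n$. So there are solutions $\delta_{(n)}\to0$ with $|\delta_{(n+1)}/\delta_{(n)}|\to e^{-\pi/\sqrt3}$.

Since $\arg\Sigma=-\sqrt3\,\delta^2/48+O(\delta^4)$,
$$w_{(n)}=\text{const}-\frac{4\pi n}{\sqrt3}+\frac{\delta_{(n)}^2}{12}+O(\delta_{(n)}^4).$$
The second differences of this sequence are nonzero and tend to zero. A closed additive semigroup of $\mathbb R$ that contains numbers of both signs is a group. Ours contains arbitrarily small nonzero numbers, so it is $\mathbb R$. ∎

A periodic orbit of $F_\epsilon$ is *elliptic* if its return map $\mathcal M$ satisfies $|\operatorname{tr}D\mathcal M|<2$. Its *phase response* $Z$ is the unique periodic solution of the adjoint equation with $Z\cdot F_\epsilon=1$.

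**Proposition 1.** *For each $j\ne0$ choose a solution of (8) with $\nu=\nu_*$ and $\Delta_j\ne0$. For all large $L$ there are $\epsilon=(\nu_*+o(1))e^{-L/2}$ and an elliptic orbit of $F_\epsilon$, of period $T$, that follows the chain. It crosses $\Pi_j$ at times $T_j$, where*
$$T_0=0,\qquad T_{j+1}-T_j=2L+u_j^++u_{j+1}^-+o(1).$$
*There are constants $c_L\ne0$ such that*
$$\int_{-T/2}^{T/2}|c_LZ-\psi|\,dt\to0 .\tag{9}$$
*The sign of $c_L$ is that of $\prod_{j\ne0}\Delta_j$, times a sign that depends only on the chain.*

*Proof. Existence.* Treat $\delta_0$, near $2\pi/\sqrt3$, as a parameter and $\nu$ as an unknown. The limiting system is then nondegenerate, because $\omega\mu_0$ and $\mu_0$ are independent over $\mathbb R$. By the Leray–Schauder continuation principle, for large $L$ there is a connected set of zeros of $\Xi$ close to the limiting curve and covering a fixed interval of $\delta_0$. Along this set $\det D_u\Xi$ changes sign, as $\Delta_0$ does.

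Use the scaled coordinates $e^{L/2}\zeta/\alpha_j$ on $\Pi_j$. The cyclic block structure of $\Xi$ and $\det D\mathcal M=1$ give
$$\det D_u\Xi=\pm(2-\operatorname{tr}D\mathcal M)\prod_j\det D\xi_j^+ ,$$
with a fixed sign that comes from ordering the variables.

The last product never vanishes on the connected parameter domain of Lemma 3, so its sign depends only on the chain. It tends to zero, since the limit of each $D\xi_j^+$ has rank one. Choose a zero of $\Xi$ with $0<2-\operatorname{tr}D\mathcal M<1$. This orbit is elliptic, the sign of $\det D_u\Xi$ depends only on the chain, and $\det D_u\Xi\to0$. Hence $\delta_0\to2\pi/\sqrt3$ and $\nu\to\nu_*$.

*The response on the sections.* Let $z_j$ be the restriction of $Z(T_j)$ to $\Pi_j$ in the scaled coordinate, and let $z=(z_j)$. The pairing of $Z$ with solutions of the variational equation is constant. Therefore
$$z_jD\xi_j^+=z_{j+1}D\xi_{j+1}^--D(T_{j+1}-T_j).$$
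Summing over $j$ gives $z\,D_u\Xi=-D_uT$, and so
$$(\det D_u\Xi)\,z=-D_uT\operatorname{adj}(D_u\Xi).$$
Here $D_uT\to(1,\dots,1)$, and $D_u\Xi$ tends to a block diagonal matrix. Only block $0$ is singular. Its range is $\mathbb R\omega\mu_0$, and its kernel is spanned by $(1,-e^{-\pi/\sqrt3})$, which is not orthogonal to $(1,1)$.

So the right side tends to zero for $j\ne0$. For $j=0$ it tends to $\prod_{j\ne0}\Delta_j$ times a fixed nonzero covector that annihilates $\omega\mu_0$. In the coordinate $\zeta$, this covector annihilates $\omega\alpha_0\mu_0=-I$, as $\psi(0)$ does.

We thus obtain constants $c_L\to0$, of the stated sign, with $c_LZ(0)\to\psi(0)$ and $c_LZ(T_j)\to0$ for $j\ne0$. The component along the flow disappears because $c_LZ\cdot F_\epsilon=c_L$.

*The response between the sections.* In linearising coordinates, the $\eta$-component of $Z$ decays at rate $\kappa/2$ away from $\Pi_j$ and away from $\Pi_{j+1}$. At the section through $k_{j+1}(0)$ these two components bound $Z$, by transversality. The $r$-components decay at rate $\kappa$ away from that section. Hence, on $[T_j,T_{j+1}]$,
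$$|Z(t)|\le\text{const}\,\big(|Z(T_j)|e^{-\kappa(t-T_j)/2}+|Z(T_{j+1})|e^{-\kappa(T_{j+1}-t)/2}\big).$$
Dominated convergence gives (9). ∎

## 3 Linearly coupled Thomas–Rössler systems

### 3.1 Two systems on the same cycle

Consider two systems that follow the same cycle and are weakly coupled through their $x$ variables. Their averaged interaction at phase difference $\phi$ is [15]
$$\Gamma(\phi)=\frac1T\int_0^TZ_x(t)\big(x(t+\phi)-x(t)\big)\,dt .$$
Let $\bar\Gamma$ be its mean. By (9), a system responds to its neighbour essentially only while it crosses diagonal $0$. It then reads one portion of the neighbour's itinerary, and we are free to choose that portion.

**Proposition 2.** *Let $n\ge2$. For $i\ne j$ in $\{1,\dots,n\}$, let $\sigma_{ij}\in\{0,\pm1\}$ and $\tau_{ij}\in\mathbb R$, and let $\varrho,\eta>0$. There are an elliptic orbit of some $F_\epsilon$, phases $\Theta_1,\dots,\Theta_n$ and a constant $c\neq0$ of any prescribed sign with the following properties.*

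1. *In $C^1[-\varrho,\varrho]$, the function $c\Gamma(\Theta_j-\Theta_i+\phi)$ is $\eta$-close to $\sigma_{ij}G(\phi+\tau_{ij})$, and $c\Gamma(\phi)$ is $\eta$-close to $G(\phi)$. Also $|c\bar\Gamma|<\eta$.*
2. *Under continuation of the orbit in $\epsilon$, $\partial T/\partial\epsilon\ne0$.*
3. *For some $t_*$, all $i\ne j$ and all $|\phi|\le\varrho$, we have $x(t_*)-x(t_*+\Theta_j-\Theta_i+\phi)>3.1$.*

*Proof.* Since $G$ decays, a zero $\sigma_{ij}$ can be replaced by $1$ with a very large $\tau_{ij}$.

Take an orbit from Proposition 1 and put $c=c_LT$. As $L\to\infty$, the function $x$ and its derivatives stay bounded, and $x(T_l+t)\to\text{const}+\sigma_ls(t)$ in $C^1_{\rm loc}$. By (6), (9) and $G(0)=0$,
$$c\Gamma(T_l+\phi)\to\sigma_lG(\phi)\ \text{ in }C^1_{\rm loc},\qquad c\bar\Gamma\to0 .$$
Moreover $c_L\,\partial T/\partial\epsilon=\int c_LZ_y\,dt\to\sqrt3/2$, which gives property 2. It remains to choose the walk.

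Fix one standard solution of (8) for each parity, taken from Lemma 4. Let $w^{\rm ev}$ and $w^{\rm odd}$ be their values of $w$, and put $\Lambda=4L+w^{\rm ev}+w^{\rm odd}$. Use the standard solution at every odd index. If it is also used at the index $2l\ne0$, then
$$T_{2l}=l\Lambda+c_\pm\pm\sum_{l'}(w_{2l'}-w^{\rm ev})+o(1).\tag{10}$$
Here $\pm$ is the sign of $l$, the constants $c_\pm$ are fixed, and $l'$ runs strictly between $0$ and $l$.

For a large integer $R$ put $\Theta_i=R2^i\Lambda$ and $l_{ij}=R(2^j-2^i)$. The integers $l_{ij}$ are distinct nonzero multiples of $R$. Give the diagonal with index $2l_{ij}$ the sign $\sigma_{ij}$.

Work outwards from $0$ in both directions. By Lemma 4, we can choose the solutions between successive indices $2l_{ij}$ so that (10) makes $T_{2l_{ij}}$ as close as we wish to $\Theta_j-\Theta_i-\tau_{ij}$. The number of nonstandard choices needed does not depend on $R$, so there is room for them when $R$ is large. This gives property 1.

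Close the chain using further indices. Among them include a long ascent followed by a long descent, so that $x(B_l)=\pi(\sigma_0+\dots+\sigma_l)$ attains its maximum only once per period, at $l=l_*$. At the time $t_*=T_{l_*}+L/2$ the orbit is near $B_{l_*}$. At the other times in property 3 it is near other points $B_l$, whose $x$-coordinates are smaller by at least $\pi$.

Finally, at one of these further even indices we may use the next solution from Lemma 4. This reverses the sign of $c$ and preserves the three properties. Now take $L$ large. ∎

### 3.2 Can N identical Thomas–Rössler systems support chimera states?

For $1\le P\le N/2$ and indices modulo $N$, the ring is
$$\dot x_k=-bx_k+\sin y_k+\frac d{2P}\sum_{j=k-P}^{k+P}(x_j-x_k),\qquad\dot y_k=-by_k+\sin z_k,\qquad\dot z_k=-bz_k+\sin x_k .\tag{11}$$
The coupling is printed with the opposite sign in [3]. We treat both signs of $d$.

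Divide the ring into an arc $\mathcal C$ of at least two nodes and a complementary arc $\mathcal I$ of $K\ge1$ nodes. Write $X_k=(x_k,y_k,z_k)$, and fix a locking threshold $h>0$ as in [3].

**Theorem 1.** *There is an absolute constant $n_*$ with the following property. For any $N,P,\mathcal C,h$ there is $b_0>0$, and for every $b\in(0,b_0)$ there is $d_0>0$, such that for $0<|d|<d_0$ system (11) has a compact attracting set. Every solution in an open neighbourhood of this set satisfies:*

- *(i) Coherence. $|X_i(t)-X_j(t)|<h$ for all $i,j\in\mathcal C$ and all $t\ge0$.*
- *(ii) Incoherence. $\limsup_{t\to\infty}|x_i-x_j|>3$ for all $i\in\mathcal I$ and $j\ne i$. The ring splits into groups, namely $\mathcal C$ and arcs of at most $n_*$ nodes, whose ranges of mean frequencies are disjoint. Two nodes in different groups alternate forever between separation and locking, $|x_i-x_j|<h$, over a whole oscillation.*
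- *(iii) Chaos. If $P,K\ge13$, the largest Lyapunov exponent is positive.*
- *(iv) Hyperchaos. If $P,K\ge n_*$, at least $\lfloor K/n_*\rfloor$ Lyapunov exponents are positive.*

In (iii) we mean that the norm of the tangent flow grows exponentially. In (iv) we mean that all vectors in a subspace of that dimension do.

We deduce Theorem 1 from a stronger statement. Let $f$ be a polynomial vector field on $\mathbb R^q$ that points strictly inwards on the boundary of a compact smooth domain $U$. Powers of linear forms span the polynomials, so we may write
$$f(u)=f_0+f_1u+\sum_{a=1}^{q'}\beta_a\,\ell_a(u)^{k_a},\qquad2\le k_a\le r,$$
with vectors $\beta_a$ and linear forms $\ell_a$. Put
$$n=q+q'+2r+2 .$$
Split $\mathcal I$ into $m\ge0$ blocks of $n$ consecutive nodes and $K-mn$ single nodes. Together with $\mathcal C$, these form $g=1+m+K-mn$ groups.

**Theorem 2.** *Suppose that $P\ge n$ or $m=0$, and let $\eta>0$. For all sufficiently small $b>0$, and then all sufficiently small $d\ne0$, system (11) has a normally attracting, forward invariant manifold diffeomorphic to $U^m\times\mathbb T^g$. On it*
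$$\dot u_a=\gamma|d|\,\big(f(u_a)+R_a(u,\varphi)\big),\qquad\dot\varphi_l=\Omega_l+\gamma|d|\,S_l(u,\varphi),\tag{12}$$
*where $\gamma>0$, the $\Omega_l$ are distinct, and $\|R\|_{C^1},\|S\|_{C^1}<\eta$. Statements (i) and (ii) hold near its maximal invariant set, for the groups just defined.*

### 3.3 Chimera states with prescribed dynamics

We use Fenichel's theorems [17]. A compact normally attracting invariant manifold persists, as a $C^1$-close graph, under $C^1$-small perturbations. The same holds for an attracting manifold of equilibria in a slow–fast system. When the flow enters through a boundary, we first extend the manifold to a boundaryless one with the same rates [18, Appendix B], factor by factor for products, and afterwards keep the part over the original domain.

**Lemma 5.** *For any $\eta>0$ there is an $n$-node network*
$$\dot\vartheta_i=\sum_{j\ne i}\sigma_{ij}G(\vartheta_j-\vartheta_i+\tau_{ij}),\qquad\sigma_{ij}\in\{0,\pm1\},\tag{13}$$
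*with a normally attracting, forward invariant manifold $U\times\mathbb R$. On it $\dot\vartheta_1=0$ and $\dot u=\gamma_0(f(u)+R(u))$, with $\|R\|_{C^1}<\eta$. The speed $\gamma_0>0$ can be taken arbitrarily small, and the normal rates arbitrarily large relative to it.*

*Proof.* First consider
$$\dot u=f_0+f_1u+\lambda^{-1}\sum_a\beta_a\big(v_a-\ell_a(u)\big),\qquad\mu\dot v_a=\ell_a(u)-v_a+\lambda v_a^{k_a}.\tag{14}$$
For small $\lambda$, the fast equations have the attracting equilibrium $v_a=\ell_a+\lambda\ell_a^{k_a}+O(\lambda^2)$. For small $\mu$, therefore, there is an attracting slow manifold whose vector field is $C^1$-close to $f$. Fix $\lambda$ and $\mu$. System (14) has $q+q'$ variables and the form
$$\dot V_i=\sum_{j\ne i}a_{ij}(V_j-V_i)+g_i(V_i),\qquad\deg g_i\le r .\tag{15}$$

To realise (15), use $2r+2$ nodes as clocks. Node 1 has no input, and each other clock obeys $\dot\vartheta=G(\vartheta_1-\vartheta)$. The subspace on which all clocks agree is invariant and attracts at rate $G'(0)$. On it, measure phases from the clocks, and put $\vartheta_i=\delta V_i$ for the remaining nodes.

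By Lemma 2, we can choose the links among these nodes so that $\sigma_{ij}G'(\tau_{ij})=\delta^ra_{ij}$, with $G$ and its derivatives of size $O(\delta^r)$ near $\tau_{ij}$. Each link then contributes a constant of size $O(\delta^r)$, plus
$$\delta^{r+1}a_{ij}(V_j-V_i)+O(\delta^{r+2}).$$

The clocks can supply node $i$ with the input
$$\sum_{l=0}^r\big(G(\tau_l+\xi_l-\vartheta_i)-G(\tau_l-\vartheta_i)\big).$$
The functions $G',\dots,G^{(r+1)}$ are linearly independent, as the Fourier transform shows. So we can fix $\tau_0,\dots,\tau_r$ for which the matrix $\big(G^{(k+1)}(\tau_l)\big)_{0\le k,l\le r}$ is invertible. By the inverse function theorem, the degree-$r$ Taylor polynomial of this input can be any small polynomial.

Choose it to be $\delta^{r+1}g_i(\vartheta_i/\delta)$ minus the constants above. Its coefficients are $O(\delta)$, so $\xi_l=O(\delta)$ and the Taylor remainder is $O(\delta^{r+2})$.

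Thus $\dot V$ equals $\delta^r$ times the right side of (15), up to an error $O(\delta^{r+1})$ in $C^1$ on compact sets. For small $\delta$ the slow manifold persists, and $\gamma_0=\delta^r$. ∎

*Proof of Theorem 2. The model.* Give each block the network (13), and each single node the equation $\dot\vartheta=0$. On $\mathcal C$ use
$$\dot\vartheta_k=\sum_jG(\vartheta_j-\vartheta_k),$$
summed over the neighbours of $k$ in $\mathcal C$, with multiplicity. Its linearisation at synchrony is $-G'(0)$ times the Laplacian of a connected graph. So synchrony is normally attracting.

Choose $\gamma_0$ small compared with this rate of attraction. The product vector field $\mathcal V$ then has a normally attracting manifold with $m$ factors $U$ and $g$ free phases. It is invariant under separate phase translations of the groups.

Apply Proposition 2 to the network (13), or to the trivial two-node network if $m=0$. Take $\varrho$ larger than all phase differences within groups near this manifold, take a sufficiently small tolerance, and give $c$ the sign of $d$. Let $\epsilon_0$ be the resulting parameter and $T$ the period.

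*Stable cycles.* Number the groups $l=1,\dots,g$, and put
$$\epsilon_l=2\pi b\big(\lfloor\epsilon_0/(2\pi b)\rfloor+l\big).$$
For small $b$, the elliptic orbit continues to a periodic orbit of $F_{\epsilon_l}-bv$, of period $T^{(l)}$. Its multipliers are non-real and their product is $e^{-3bT^{(l)}}$, so it is stable.

By (2), its translate in $y$ is a stable cycle of the same system (1) for every $l$. The translation does not affect the coupling. Parametrise each cycle by $\theta\in\mathbb R/T\mathbb Z$, moving at speed $\Omega_l=T/T^{(l)}$. The speeds tend to $1$ as $b\to0$, and they are distinct by property 2.

*Reduction.* Put each node on the cycle of its group. For fixed $b$ and small $d$, the resulting attracting $N$-torus persists. In asymptotic phase coordinates, a node $k$ of group $l$ obeys
$$\dot\theta_k=\Omega_l+\frac d{2P}\sum_{j=k-P}^{k+P}\Big(Z_x(\theta_k)\big(x(\theta_j)-x(\theta_k)\big)+E_{kj}\Big).$$
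The errors $E_{kj}$ tend to zero in $C^1$ when first $d\to0$ and then $b\to0$.

Approximate the main term in $C^1$ by a Fourier polynomial, chosen before $b$. Its harmonics have frequencies proportional to $\nu_1\Omega_l+\nu_2\Omega_{l'}$, with bounded integers $\nu_1,\nu_2$. For small $b$, such a frequency vanishes only if $\nu_1=\nu_2=0$, or if $l=l'$ and $\nu_1+\nu_2=0$.

A change of variables that is $O(d)$-close to the identity removes all the other harmonics, leaving an error $O(d^2)$. Up to arbitrarily small $C^1$ errors, the main term becomes $\Gamma(\theta_j-\theta_k)$ within a group and $\bar\Gamma$ between groups.

Since $P\ge n$, any two nodes of a block are linked exactly once. Write $\theta_i=\Theta_i+\vartheta_i$ within each block and $\theta_k=\vartheta_k$ elsewhere. By property 1, near the model manifold,
$$\dot\vartheta=\Omega+\frac{|d|}{2P|c|}\big(\mathcal V(\vartheta)+E(\vartheta)\big),\tag{16}$$
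where $E$ is as small as we wish in $C^1$.

The constant vector $\Omega$ generates isometries that commute with $\mathcal V$ and preserve the model manifold. In the slow time $|d|t/(2P|c|)$, the time-one map of (16) is therefore $C^1$-close to that of $\mathcal V$ followed by a translation. These translations form a compact family, so the manifold persists uniformly in $\Omega/d$. This gives (12) with $\gamma=\gamma_0/(2P|c|)$. The choices were made in the order: network, cycle, $b$, $d$.

*Coherence and incoherence.* The nodes of $\mathcal C$ stay near one cycle with arbitrarily small phase differences, which gives (i).

Two nodes of one block separate by more than $3$ in every oscillation, by property 3. All limit points of $\theta_k(t)/t$ lie within $O(d)$ of $\Omega_l$, so different groups have disjoint frequency ranges.

The phase difference between nodes of different groups moves monotonically, with speed $O(b)+O(d)$. It therefore passes slowly through every value, infinitely often. Near $0$ the nodes are locked for a whole oscillation, and near $\Theta_2-\Theta_1$ they separate by more than $3$. This gives (ii). ∎

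### 3.4 Chimera states with chaos and hyperchaos

*Proof of Theorem 1.* Statements (i) and (ii) follow from Theorem 2. If $P<13$ or $K<13$ we take $m=0$, and then every node of $\mathcal I$ has its own frequency.

For (iv), take a flow with a uniformly hyperbolic attractor $\mathcal A$ that has one unstable direction, for example a suspended Plykin attractor [19], and a trapping domain $U$. Such attractors persist under $C^1$ perturbations, so by Weierstrass approximation we may take the field $f$ to be polynomial. Fix it once and for all. Let $n_*$ be its value of $n$, enlarged to at least 13 by adding zero terms, and put $m=\lfloor K/n_*\rfloor$.

When $R=S=0$, the attracting set $\mathcal A^m\times\mathbb T^g$ of (12) has an $m$-dimensional, uniformly expanding bundle. Growth on the complementary invariant bundle is bounded. So a sufficiently long slow-time map has, near this set, a strictly invariant field of $m$-dimensional cones whose vectors are expanded.

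The cones can be chosen independent of $\varphi$. They therefore persist for small $\eta$, uniformly in $\Omega/d$. The directions normal to the manifold contract faster than those within it, so the cone field extends to a trapping neighbourhood of the attracting set in $\mathbb R^{3N}$. Every solution in that neighbourhood has an $m$-dimensional space of exponentially growing tangent vectors.

For (iii), in the cases not covered by (iv), take $m=1$ and the Lorenz field
$$f=\big(10(u_2-u_1),\ \ 28u_1-u_2-u_1u_3,\ \ u_1u_2-\tfrac83u_3\big).$$
Each of its two products is a difference of two squares. Hence $q=3$, $q'=4$, $r=2$ and $n=13$.

By Tucker's theorem [20, 21], its attractor is singular hyperbolic. That is, it has a dominated splitting $E^s\oplus E^{cu}$, with $E^s$ uniformly contracted and area in $E^{cu}$ uniformly expanded. Let $U$ be a trapping domain for this attractor.

For $R=S=0$, the bundle $E^{cu}\oplus T\mathbb T^g$ dominates $E^s$, and volume in it is uniformly expanded. The cone argument above preserves both properties. Along every nearby solution some $(g+2)$-dimensional volume grows exponentially, and so does the norm of the tangent flow. ∎

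## 4 Conclusions

The chimera-like behaviour reported in [3] has a rigorous counterpart in rings of identical TR systems. It needs neither two populations nor nonlocal coupling. The states are attracting, and the coherent arc can be placed at will.

For the network studied in [3], with $N=40$ and $P=20$, there are attracting chimeras with 20 coherent nodes in which every nearby solution is chaotic. For larger rings with $P\ge n_*$, the number of positive exponents grows linearly with the incoherent arc. By Theorem 2 and polynomial approximation, any hyperbolic attractor can drive the phases of that arc, provided the ring and the coupling range are large enough.

The results have three limits:

- The thresholds $b_0$ and $d_0$ are not explicit, and we prove nothing at the values $d=0.6$ and $b_k\in\{0,0.18,0.19\}$ simulated in [3].
- We have not computed $n_*$, so for $N=40$ we obtain chaos but do not claim hyperchaos.
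- The chaos we construct is a slow, small modulation of the phases of long closed walks. Whether the fast switching seen in the simulations also belongs to an attractor remains open.
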